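\documentclass[12pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\s}{\operatorname{s}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\e}{\varepsilon}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\sh}{\mathsf{b}}
\newcommand{\g}{\mathsf{g}}
\newcommand{\Ha}{\mathcal{H}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\title{Conformal and non-linear Luttinger liquid asymptotics for real-time spin correlations of the XX chain at low temperature}
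\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the transverse dynamical two-point function of the XX spin chain, in any magnetic field below saturation, when the temperature $T$ tends to zero and both distance and time are of order $1/T$. Conformal field theory predicts the leading term in this regime, and non-linear Luttinger liquid theory predicts the oscillating corrections. We prove both predictions in real time, for space-like and for time-like separations. We obtain every oscillating term, with its thermal scaling function and its exact amplitude. We also prove that the rescaled dynamical structure factor converges to the function found by Schulz. The proofs rest on an exact representation of the correlation function as a Coulomb gas of particles and holes, which splits at low temperature into explicitly summable clusters.
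\end{abstract}

\tableofcontents

\section{Introduction and results}

\subsection{Introduction}

The real-time correlations of critical quantum chains at low temperature have long been studied in physics. They are expected to take a universal form when the distance $x$ and the time $t$ are comparable to the inverse temperature. According to Luttinger liquid theory, or conformal field theory, the leading term is obtained from the ground state power law by replacing each light-cone coordinate with a hyperbolic sine~\cite{LP,Schulz}. Non-linear Luttinger liquid theory~\cite{ISG,KA} takes the curvature of the dispersion relation into account. It predicts further, oscillating, terms which come from excitations far from the Fermi level. G\"ohmann, Kozlowski, Sirker and Suzuki pointed out in the introduction of~\cite{GKSS} that these dynamical formulae at low but positive temperature still lacked a microscopic verification, and they tested them numerically on the XX chain. This chain is equivalent to free fermions, but its transverse spin is non-local in the fermions, so that the transverse correlation function is an infinite determinant.

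The known asymptotic results concern other regimes. For the ground state we refer to~\cite{McCoy,MPS,MS}, and to the form factor analysis of~\cite{KKMST12,Kozlowski}. At equal times, the low temperature conformal formula was derived by summing thermal form factors in~\cite{DGK}. At a fixed temperature, Its, Izergin, Korepin and Slavnov~\cite{IIKS} found the exponential decay as $x,t\to\infty$, and the amplitude was computed in~\cite{GKS} when $|x/t|$ exceeds the maximal group velocity. Related results at fixed temperature are available for the critical Ising chain~\cite{DZ,HMNY} and the impenetrable Bose gas~\cite{GKMW}. As is stressed in~\cite{GKS}, the limits $x,t\to\infty$ and $T\to0$ do not commute.

In this paper we treat the joint limit, in which $Tx$ and $Tt$ remain of order one, and we prove the predictions of both theories for the transverse two-point function of the XX chain.

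\subsection{The XX chain}

Let $S_j^\pm$ be the spin $1/2$ raising and lowering operators at the site $j$. On a finite interval $I\subset\Z$, the Hamiltonian is
\[
H_I=-\frac12\sum_{j,j+1\in I}\big(S_j^+S_{j+1}^-+S_j^-S_{j+1}^+\big)+h\sum_{j\in I}S_j^+S_j^- .
\]
We fix $h=\cos k$ with $0<k<\pi$. The one-particle energy, the \textbf{Fermi points} and the \textbf{Fermi velocity} are
\[
\e(p)=h-\cos p,\qquad p_\pm=\pm k,\qquad v=\sin k .
\]
For $T>0$, $x\in\Z$ and $t\in\C$, the transverse correlation function is
\begin{equation}\label{C}
C_T(x,t)=\lim_{I\uparrow\Z}\frac{\tr\big[e^{-H_I/T}e^{itH_I}S_x^-e^{-itH_I}S_0^+\big]}{\tr e^{-H_I/T}} .
\end{equation}
The existence of the limit is part of lemma~\ref{thm:border}. We use the notation
\[
\xi=Tx,\qquad \tau=Tt,\qquad \theta(p)=px-t\e(p),\qquad \s(p)=2\sin(p/2).
\]

\begin{definition}\label{def:regular}
A point $(\xi,\tau)\in\R\times\C$ is called \textbf{regular} in either of the following cases:
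\begin{itemize}
\item[(a)] $\tau$ is real, $|\xi|\neq v|\tau|$ and $|\xi|\neq|\tau|$;
\item[(b)] $-1<\Im\tau<0$.
\end{itemize}
In case \textup{(a)} with $|\xi|<|\tau|$, the \textbf{saddle points} $p_1,p_2$ are the two solutions of $\sin p=\xi/\tau$ modulo $2\pi$, and we let $e_j=\sgn\e(p_j)$. In the other cases there are no saddle points.
\end{definition}

The saddle points are distinct from each other and from the Fermi points. In the sequel, the index $\sigma\in\{+,-\}$ labels the Fermi points, $j$ labels the saddle points, and $a,b$ run over both kinds of points.

\begin{definition}\label{def:harmonic}
A \textbf{charge} is a family $\nu=(\nu_a)$ such that
\[
\nu_\sigma\in\Z+\tfrac12,\qquad e_j\nu_j\in\{0,1,2,\dots\},\qquad \sum_a\nu_a=1 .
\]
Its \textbf{dimension} is $\Delta(\nu)=\nu_+^2+\nu_-^2+\frac12\sum_j\nu_j^2$. The corresponding \textbf{harmonic} is
\begin{equation}\label{harmonic}
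\begin{split}
\Ha_\nu(x,t)=\frac12\,e^{i\sum_a\nu_a\theta(p_a)}&\prod_{a<b}|\s(p_a-p_b)|^{2\nu_a\nu_b}
\prod_{\sigma}\g(\nu_\sigma)\left(\frac{\pi T}{iv\sinh\big(\pi T(t-\sigma x/v)\big)}\right)^{\nu_\sigma^2}\\
&\times\prod_j\Big(\frac2\pi\Big)^{|\nu_j|/2}\frac{G(1+|\nu_j|)}{(ie_jt\cos p_j)^{\nu_j^2/2}} .
\end{split}
\end{equation}
Here $G$ is the Barnes function, $\g(\nu)=|G(1+\nu)G(1-\nu)|$, the first product is over unordered pairs, and all powers are principal.
\end{definition}

At a regular point, $|\Ha_\nu|$ is of order $T^{\Delta(\nu)}$. The harmonic $\Ha_\nu$ describes $|\nu_j|$ particles (if $e_j=1$) or holes (if $e_j=-1$) moving at velocity $x/t$, together with $\nu_\sigma-\frac12$ extra particles at each Fermi point. The temperature enters only through the hyperbolic sines, as non-linear Luttinger liquid theory predicts.

\subsection{Main results}

We write $\bar O(T^\alpha)$ for a quantity which is $O(T^\alpha|\log T|^\kappa)$ for some $\kappa>0$.

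\begin{theorem}\label{thm:main}
Let $(\xi_0,\tau_0)$ be a regular point. There exist a neighborhood $\mathcal O\subset\C^2$ of this point and holomorphic functions $R_\nu^T$ on $\mathcal O$ such that, for any $D>0$, as $T\to0$,
\begin{equation}\label{expansion}
C_T(x,t)=\sum_{\Delta(\nu)\le D}\Ha_\nu(x,t)\,R^T_\nu(Tx,Tt)+o(T^D).
\end{equation}
This holds uniformly over all $x\in\Z$ and $t$ with $(Tx,Tt)\in\mathcal O$, where $t$ is real in case \textup{(a)}. Moreover, for each charge $\nu$, uniformly on $\mathcal O$,
\begin{equation}\label{R}
R_\nu^T=\begin{cases}1+\bar O(T)&\text{if $\nu_j=0$ at all saddle points},\\ 1+\bar O(T^{1/2})&\text{otherwise}.\end{cases}
\end{equation}
\end{theorem}
\proof Section~\ref{sect:main}. \qed\\

By Cauchy's estimates, all derivatives of $R^T_\nu$ tend to zero. Hence the fast oscillations of $C_T$ are carried by the explicit phases in formula \eqref{harmonic}, and the theorem identifies the leading amplitude of each term, however small it is. Keeping only the charges of dimension $1/2$ and $1$, we get the following statement.

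\begin{corollary}\label{thm:leading}
Uniformly for $(Tx,Tt)$ in a compact set of real regular points,
\begin{align*}
C_T(x,t)={}&\g(\tfrac12)^2\sqrt{\frac v2}\ \prod_\sigma\left(\frac{\pi T}{iv\sinh\big(\pi T(t-\sigma x/v)\big)}\right)^{1/4}\\
&\times\Bigg\{1+\sum_{j:\,e_j=1}\sum_\sigma\left|\frac{\s(p_j+\sigma k)}{\s(p_j-\sigma k)}\right|
\frac{e^{i\theta(p_j)-i\sigma kx}}{v\sqrt{2\pi it\cos p_j}}+\bar O(T)\Bigg\}.
\end{align*}
\end{corollary}

The first line is the conformal formula, now established on both sides of the light cone. Its amplitude is $\g(\frac12)^2=2^{1/6}e^{6\zeta'(-1)}$. When $h=t=0$ and $Tx$ is small, it reduces to McCoy's ground state asymptotics $0.2941\ldots\times x^{-1/2}$; see~\cite{McCoy}. When $h=0$, the two terms in the sum over $\sigma$ have equal signs for even $x$ and opposite signs for odd $x$. This gives a dependence of the oscillations on the parity of the distance, as was observed in~\cite{GKSS}.\\

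The function $C_T$ is positive definite on $\Z\times\R$. The \textbf{dynamical structure factor} is the positive measure $\mathcal S_T$ on $[-\pi,\pi)\times\R$ such that
\[
C_T(x,t)=\int e^{iqx-i\omega t}\,\mathcal S_T(dq,d\omega).
\]
Our second theorem proves the scaling form found by Schulz~\cite{Schulz}, with its normalization.

\begin{theorem}\label{thm:Schulz}
For any continuous function $f$ with compact support in $\R^2$,
\[
\lim_{T\to0}\frac1{\sqrt T}\int f\Big(\frac qT,\frac\omega T\Big)\,d\mathcal S_T
=\frac{\sqrt\pi\,v\,\g(\frac12)^2}{2(2\pi)^4\,\Gamma(\frac14)^2}\iint f(q,\omega)\,e^{\omega/2}\prod_\sigma\Big|\Gamma\Big(\frac18+i\frac{\omega+\sigma vq}{4\pi}\Big)\Big|^2dq\,d\omega .
\]
\end{theorem}
\proof Section~\ref{sect:Schulz}. \qed\\

We do not obtain pointwise asymptotics on the light cone $|\xi|=v|\tau|$, nor on the lines $|\xi|=|\tau|$ where the saddle points merge. Our proofs use the free fermion structure and do not cover the interacting XXZ chain.

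\subsection{Outline of the main ideas}

Let $z=e^{-ip}$ and $\varphi=\tanh(\e/2T)$. The function $\varphi/2\e$ is analytic and positive on the unit circle, and it is even in $p$. We expand $\log(\varphi/2\e)=\sum_{m\in\Z}c_mz^m$ and set
\[
\varphi_+(z)=\exp\sum_{m\ge1}c_mz^m,\qquad \varphi_-(z)=(1-2hz^{-1}+z^{-2})\,\varphi_+(1/z),
\]
so that
\begin{equation}\label{WH}
\varphi=-e^{c_0}z\,\varphi_+\varphi_- .
\end{equation}
The factor $\varphi_+$ is holomorphic and has no zeros near the closed unit disc. The same is true of $\varphi_-$ for $1<|z|\le\infty$. By formula \eqref{WH}, both extend meromorphically to $\C\setminus\{0\}$, and their zeros and poles are among those of $\varphi$. We define
\begin{equation}\label{weights}
\rho=\frac{\varphi_-}{\varphi_+},\qquad \sa=(1+\varphi)\rho\,e^{i\theta},\qquad \sh=(1-\varphi)\rho^{-1}e^{-i\theta},\qquad
E=\exp\sum_{m\ge1}c_m\big(mc_m-2\cos mk\big).
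\end{equation}

\begin{proposition}\label{thm:exact}
For any $T>0$, $x\in\Z$ and $t\in\C$, we have $C_T(x,t)=\frac12Ee^{c_0x}\,\mathcal Z$, where
\begin{equation}\label{gas}
\mathcal Z=\sum_{N\ge0}\frac1{N!^2}\int_{\mathcal C_{\rm p}^N\times\mathcal C_{\rm h}^N}
\frac{\prod_{i<l}\s(p_i-p_l)^2\s(q_i-q_l)^2}{\prod_{i,l}\s(p_i-q_l)^2}\prod_{i=1}^N\frac{\sa(p_i)dp_i}{2\pi}\frac{\sh(q_i)dq_i}{2\pi}.
\end{equation}
The contours are horizontal segments of length $2\pi$ slightly above the real axis, and the particle contour $\mathcal C_{\rm p}$ lies above the hole contour $\mathcal C_{\rm h}$.
\end{proposition}
\proof Section~\ref{sect:exact}. \qed\\

This is a variant of the thermal form factor series of~\cite{GKKKS,GKS}, which was obtained from the quantum transfer matrix. When $t=0$ it is a form of the Geronimo--Case--Borodin--Okounkov identity~\cite{GC,BO}. We give a direct proof by factorizing operators, in the spirit of~\cite{BW}.

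In our regime the series \eqref{gas} cannot be truncated at any fixed order. We deform the two contours together, so that they never cross. Wherever the oscillating factor grows along a contour, the Fermi factor $1\pm\varphi$ decays faster. The gas then concentrates in clusters of size $T$ at the Fermi points and of size $\sqrt T$ at the saddle points. A saddle cluster gives a Gaussian matrix integral, while a Fermi cluster is summed by an identity of~\cite{KOV,KKMST11}. The idea of sorting excitations in this way comes from the ground state analysis of~\cite{KKMST12}, and the same identity was applied to static thermal correlations in~\cite{DGK}. What allows us to control all the errors is that the series converges absolutely on the deformed contours, uniformly as $T\to0$.

\subsection{Overview of the rest of the paper}

In section~\ref{sect:2} we prove proposition~\ref{thm:exact}. In section~\ref{sect:local} we compute the partition function of a Fermi cluster. Theorems~\ref{thm:main} and~\ref{thm:Schulz} are proved in section~\ref{sect:4}. The low temperature asymptotics of $\rho$, $c_0$ and $E$ are collected in appendix~\ref{A}.

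The letters $c,C$ denote positive constants which do not depend on $T$, and $O(T^\infty)$ means $O(T^D)$ for every $D$. Near the Fermi point $p_\sigma$, we use the conformal coordinate
\begin{equation}\label{u}
u=\frac{\sigma\e(p)}{2\pi T},\qquad\text{so that}\qquad \varphi=\sigma\tanh\pi u\quad\text{and}\quad p-p_\sigma=\frac{2\pi T}v\,u+O(T^2u^2).
\end{equation}

\section{The correlation function as a Coulomb gas}\label{sect:2}

\subsection{A bordered Fredholm determinant}

We identify $\ell^2(\Z)$ with the space $\h=L^2(|z|=1)$, the site $j$ corresponding to $z^j$. We write $g_j$ for the coefficient of $z^j$ in $g$, and functions act on $\h$ by multiplication. Let $P$ and $P_-$ be the projections onto the spans $\h_+$ of $(z^j)_{j\ge0}$ and $\h_-$ of $(z^j)_{j<0}$. We set
\[
J=P-P_-,\qquad U=z^xe^{it\e}=e^{-i\theta},\qquad Q=UPU^{-1},\qquad L(g)=(U^{-1}g)_0 .
\]
In terms of the Fermi function $n=(1-\varphi)/2$, let
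\[
M=(1-n)J+nUJU^{-1}=\varphi-(1+\varphi)P_-+(1-\varphi)Q ,
\]
and define on $\h\oplus\C$ the operator $\mathcal M(f,c)=\big(Mf-c(1+\varphi),\,L(f)\big)$.

\begin{lemma}\label{thm:border}
The limit \eqref{C} exists, it is an entire function of $t$, and $2C_T(x,t)=\det\big[\mathcal M\,(J\oplus1)\big]$. This formula also holds with $\h=L^2(|z|=r_0)$, provided $r_0>1$ is sufficiently close to $1$.
\end{lemma}

\proof
We first work on $\ell^2(I)$. Let $\e_I$ be the compression of $\e$ and $n_I=(1+e^{\e_I/T})^{-1}$. We denote by $\wedge W$ the operator induced by $W$ on the fermionic Fock space, and by $a(L')$ the annihilation operator such that $\{a(L'),a^*(g)\}=L'(g)$. Under the Jordan--Wigner transformation~\cite{LSM}, $e^{-H_I/T}=\wedge F$ with $F=e^{-\e_I/T}$, and
\[
e^{itH_I}S_x^-e^{-itH_I}S_0^+=a(L_I)\,(\wedge W)\,a^*(1).
\]
Here $L_I(g)=(e^{-it\e_I}g)_x$ and $W=J_x(t)J$, where $J_x=z^xJz^{-x}$ and $J_x(t)=e^{it\e_I}J_xe^{-it\e_I}$. Since $(\wedge W)a^*(g)=a^*(Wg)\wedge W$, we have for generic $W$,
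\[
\tr\big[(\wedge F)\,a(L_I)(\wedge W)a^*(g)\big]=\det[1+WF]\;L_I\big((1+WF)^{-1}Wg\big).
\]
We divide by $\det[1+F]$ and use that $(1+WF)^{-1}W=W(1-n_I+n_IW)^{-1}(1-n_I)$. By Schur's formula, twice the quotient in \eqref{C} equals
\[
\det\begin{pmatrix}1+n_I(W-1)&-2(1-n_I)1\\ L_IW&0\end{pmatrix}.
\]
This identity is polynomial in $W$, so it always holds. In our case $L_IW=L_IJ$. Moreover,
\[
J_x(t)-J=J_x-J+i\int_0^te^{is\e_I}[\e_I,J_x]e^{-is\e_I}ds ,
\]
and the commutator has finite rank and is independent of $I$ for large $I$. Since $\e_I\to\e$ strongly, $W-1$ converges in trace norm, locally uniformly in $t$. This proves the first statement.

Now replace $z$ by $\lambda z$ in the symbols $\varphi$ and $U$. The determinant is holomorphic in $\lambda$ near the unit circle, and it is constant on this circle by unitary invariance. Hence it takes the same value at $\lambda=r_0$. \qed

\subsection{Proof of proposition~\ref{thm:exact}}\label{sect:exact}

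We work on a circle $|z|=r_0$ as in lemma~\ref{thm:border}, chosen so that $\varphi$ has no zeros or poles in $1<|z|\le r_0$. Then $\mu=1/\varphi$ is bounded, $\varphi_+^{\pm1}$ preserve $\h_+$, and $\varphi_-^{\pm1}$ preserve $\h_-$. Let $\iota:\h\to\h\oplus\C$ be the inclusion and define
\[
X(f,c)=-(1+\mu)(P_-f+c),\qquad Yg=\big((\mu-1)Qg,\,L(g)\big),\qquad A=\iota^*+X,\qquad B=\iota+Y .
\]
With this notation,
\begin{equation}\label{BA}
(\mu\oplus1)\mathcal M=BA-YX .
\end{equation}
The operator $A$ does not depend on $U$, while $B=B_U=(U\oplus1)B_1U^{-1}$.

\begin{lemma}\label{thm:AB}
The operators $A:\h\oplus\C\to\h$ and $B:\h\to\h\oplus\C$ are invertible, and
\[
XA^{-1}=(1+\varphi)\varphi_+^{-1}P_-\varphi_+,\qquad B^{-1}Y=(1-\varphi)U\varphi_-^{-1}P\varphi_-U^{-1}.
\]
\end{lemma}

\proof
Let $w=P_-f+c$. The map $(f,c)\mapsto(Pf-c,w)$ is a bijection onto $\h_+\times z\h_-$, and $A(f,c)=(Pf-c)-\mu w$. By formula \eqref{WH}, the spaces $\h_+=\varphi_+^{-1}\h_+$ and $\mu z\h_-=\varphi_+^{-1}\h_-$ are complementary. Thus $A$ is invertible, and $A(f,c)=g$ implies $-\mu w=\varphi_+^{-1}P_-\varphi_+g$. Since $X(f,c)=-(1+\varphi)\mu w$, we get the first formula.

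For the second formula we may assume that $U=1$, so that $Bg=(P_-g+\mu Pg,\,g_0)$. The spaces $\h_-=\varphi_-^{-1}\h_-$ and $\mu z\h_+=\varphi_-^{-1}\h_+$ are complementary. Hence $B$ maps the hyperplane $\{g_0=0\}$ bijectively onto $\iota\h$. It is therefore invertible, and
\begin{equation}\label{Binv}
B_1^{-1}\iota=\varphi_-^{-1}P_-\varphi_-+\varphi\,\varphi_-^{-1}P\varphi_- ,
\end{equation}
where the two terms take values in $\h_-$ and $z\h_+$ respectively. We conclude using $B^{-1}Y=1-B^{-1}\iota$. \qed\\

By formula \eqref{BA}, $\mathcal M=(\varphi\oplus1)B(1-K)A$, where
\[
K=B^{-1}YXA^{-1}=(1-\varphi)U\varphi_-^{-1}\,P\sa P_-\,\varphi_+ .
\]
The Hankel operator $P\sa P_-$ has an analytic symbol, so $K$ is of trace class. Hence lemma~\ref{thm:border} gives
\begin{equation}\label{factor}
2C_T(x,t)=\mathcal N\,\chi(U)\det\big[1-P\sa P_-\sh P\big],
\end{equation}
where $\mathcal N=\det[(\varphi\oplus1)B_1A(J\oplus1)]$ and $\chi(U)=\det[B_1^{-1}B_U]$. The function $\chi$ is multiplicative, because $B_U^{-1}B_{UV}=UB_1^{-1}B_VU^{-1}$.

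We claim that $\chi(e^{it\e})=1$. By multiplicativity, $\chi(e^{it\e})=e^{it\kappa(\e)}$ with $\kappa(f)=\tr[B_1^{-1}\iota f\iota^*B_1-f]$. We have $\iota^*B_1=1+(\mu-1)P$, and $B_1^{-1}\iota\iota^*B_1g=g-g_0\gamma$, where
\[
\gamma=B_1^{-1}(0,1)=\varphi_++e^{-c_0}(z\varphi_-)^{-1}.
\]
Therefore
\[
\kappa(f)=\tr\big[B_1^{-1}\iota(\mu-1)[f,P]\big]-(f\gamma)_0 .
\]
In particular $\kappa(1)=-1$. Since $[z^{-1},P]g=g_0z^{-1}$ and the functions in the range of \eqref{Binv} have no constant term, $\kappa(z^{-1})=-\gamma_1=-c_1$. Finally $[z,P]g=-g_{-1}$, and
\[
P_-\big(\varphi_-(\mu-1)\big)=-e^{-c_0}z^{-1}-(\varphi_--1).
\]
Thus formula \eqref{Binv} gives $\kappa(z)=(e^{-c_0}+c_1-2h)-\gamma_{-1}=c_1-2h$. As $\e=h-(z+z^{-1})/2$, we obtain $\kappa(\e)=0$.

To find $\mathcal N$ and $\chi(z)$, we take $t=0$ and let $x\to+\infty$. The product of the Hilbert--Schmidt norms of $P\sa P_-$ and $P_-\sh P$ tends to zero, so the determinant in \eqref{factor} tends to $1$. On the other hand, by~\cite{LSM,BM}, $2C_T(x,0)$ is the $x\times x$ Toeplitz determinant with symbol $-\varphi/z=e^{c_0}\varphi_+\varphi_-$. By the strong Szeg\H o theorem on the circle $|z|=r_0$, it is asymptotic to $Ee^{c_0x}$. Hence $\mathcal N=E$ and $\chi(z)=e^{c_0}$.

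It remains to expand the determinant. The matrices of $P\sa P_-$ and $P_-\sh P$ are $(\sa_{i+l+1})$ and $(\sh_{-i-l-1})$, where $i,l\ge0$. We write these coefficients as integrals over $\mathcal C_{\rm p}$ and $\mathcal C_{\rm h}$, and we use that
\[
\sum_{l\ge0}e^{i(l+1/2)(p-q)}=\frac{i}{\s(p-q)}\qquad\text{if }\Im p>\Im q .
\]
Comparing the traces of all powers, we get
\begin{equation}\label{V}
\det[1-P\sa P_-\sh P]=\det[1+VV^\top],\qquad V(p,q)=\frac{\sqrt{\sa(p)}\sqrt{\sh(q)}}{2\pi\s(p-q)},
\end{equation}
where $V^\top$ is the transposed kernel and the choice of square roots is irrelevant. By the Cauchy--Binet formula and Cauchy's evaluation of $\det[1/\s(p_i-q_l)]$, the $N$th term of the Fredholm series of \eqref{V} is the $N$th term of \eqref{gas}. \qed

\section{The Coulomb gas at a Fermi point}\label{sect:local}

By lemma~\ref{thm:WH} below, the function $\rho/4\pi T$ is approximated near a Fermi point by
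\begin{equation}\label{r}
r(u)=-i\tanh(\pi u)\,\frac{\Gamma(1+iu)^2}{\Gamma(\frac12+iu)^2}.
\end{equation}
Using the reflection formula, the corresponding weights for particles and holes are
\begin{equation}\label{ab}
\alpha_{\rm p}(u)=\frac{r(u)}{\cosh\pi u}=\frac{i}{\sinh\pi u}\frac{\Gamma(\frac12-iu)^2}{\Gamma(-iu)^2},\qquad
\alpha_{\rm h}(w)=\frac1{r(w)\cosh\pi w}=\frac i{\sinh\pi w}\frac{\Gamma(\frac12+iw)^2}{\Gamma(1+iw)^2}.
\end{equation}
For $|\beta|<\pi/4$, we consider the lines $\mathcal L_{\rm p}=e^{i\beta}\R+i/4$ and $\mathcal L_{\rm h}=e^{i\beta}\R+i/8$, and the strip
\[
\Sigma_\beta=\{y\in\C:\ |\Im y+\tan\beta\,\Re y|<\pi\}.
\]
By Stirling's formula, $|r(u)|$ is comparable to $1+|u|$ on both lines. Hence $\alpha_{\rm p}(u)e^{iyu}$ and $\alpha_{\rm h}(w)e^{-iyw}$ decay exponentially on them, locally uniformly for $y\in\Sigma_\beta$. For $\ell\in\Z$, we define
\begin{equation}\label{Z}
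Z_\ell(y)=\sum_{N-N'=\ell}\frac1{N!N'!}\int_{\mathcal L_{\rm p}^N\times\mathcal L_{\rm h}^{N'}}\mathcal D(u,w)
\prod_{i=1}^N\frac{\alpha_{\rm p}(u_i)e^{iyu_i}du_i}{2\pi}\prod_{l=1}^{N'}\frac{\alpha_{\rm h}(w_l)e^{-iyw_l}dw_l}{2\pi},
\end{equation}
where
\[
\mathcal D(u,w)=\frac{\prod_{i<l}(u_i-u_l)^2\prod_{i<l}(w_i-w_l)^2}{\prod_{i,l}(u_i-w_l)^2}.
\]

\begin{lemma}\label{thm:absolute}
Let $y$ lie in a compact subset of $\Sigma_\beta$. If the integrand of \eqref{Z} is replaced by its modulus, the series is at most $C(C|\ell|)^{\ell^2}$, with the convention $0^0=1$. For fixed $\ell$, the configurations with more than $\Lambda$ variables, or with a variable of modulus larger than $\Lambda$, contribute $O(e^{-c\Lambda})$ to it.
\end{lemma}

\proof
We assume that $\ell\ge0$, the other case being symmetric. Then $\mathcal D(u,w)$ is the square of the $N\times N$ determinant with rows
\[
\Big(1,\,u_i,\,\dots,\,u_i^{\ell-1},\,\frac1{u_i-w_1},\,\dots,\,\frac1{u_i-w_{N'}}\Big).
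\]
By Andr\'eief's identity, the integral over $u$ of the modulus, divided by $N!$, is the Gram determinant of these $N$ functions. The two lines are at positive distance from each other. So, by Hadamard's inequality, this Gram determinant is at most $C^{N'}\prod_{m<\ell}C^{m+1}(2m)!$. Integrating over $w$, the term of index $N'$ is at most $(C\ell)^{\ell^2}C^{N'}/N'!$. This gives the first claim, and the bound for configurations with many variables. For the last bound, we repeat the argument after multiplying both weights by $e^{c|\cdot|}$ with $c$ small. \qed

\begin{proposition}\label{thm:Z}
Let $\nu=\ell+\frac12$. For any $y\in\Sigma_\beta$,
\[
Z_\ell(y)=\frac{\g(\nu)}{\g(\frac12)}\,e^{y/8}\Big(2\cosh\frac y2\Big)^{-\nu^2},
\]
where the power is continued from its positive value at $y=0$.
\end{proposition}

\proof
By lemma~\ref{thm:absolute}, $Z_\ell$ is holomorphic in $\Sigma_\beta$. For $y$ near $0$ we can rotate both lines, so $Z_\ell(y)$ does not depend on $\beta$. Thus it suffices to treat $\beta=0$ and $y>0$.

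We move the variables $u_i$ upwards and the variables $w_l$ downwards, through lines of half-integer height. By formula \eqref{ab}, the only poles which are met are $u=im$ with $m\ge1$ and $w=-im'$ with $m'\ge0$. Let $\mathsf q=-e^{-y}$. These poles contribute the weights
\[
-\frac{\mathsf q^m}\pi\frac{\Gamma(m+\frac12)^2}{\Gamma(m)^2}\qquad\text{and}\qquad\frac{\mathsf q^{m'}}\pi\frac{\Gamma(m'+\frac12)^2}{\Gamma(m'+1)^2}
\]
respectively. The total sign is $(-1)^{N+\binom N2+\binom{N'}2-NN'}=(-1)^{\ell(\ell+1)/2}$. Hence $(-1)^{\ell(\ell+1)/2}Z_\ell(y)$ is the left-hand side of the identity
\begin{equation}\label{sumrule}
\sum\frac{\mathsf q^{\sum m_i+\sum m'_l}}{\pi^{N+N'}}\,\mathcal D(m,-m')\prod_{i}\frac{\Gamma(m_i+\frac12)^2}{\Gamma(m_i)^2}\prod_l\frac{\Gamma(m_l'+\frac12)^2}{\Gamma(m'_l+1)^2}
=\frac{G(\frac32+\ell)^2}{\pi^\ell\,G(\frac32)^2}\,\frac{\mathsf q^{\ell(\ell+1)/2}}{(1-\mathsf q)^{(\ell+1/2)^2}} .
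\end{equation}
Here $|\mathsf q|<1$, and the sum is over all integers $1\le m_1<\dots<m_N$ and $0\le m_1'<\dots<m'_{N'}$ with $N-N'=\ell$. Formula \eqref{sumrule} is the summation identity for critical form factors of Kitanine, Kozlowski, Maillet, Slavnov and Terras~\cite{KKMST11}, with shift parameter $1/2$, particle integers $m_i$ and hole integers $m_l'+1$. The case $\ell=0$ is the normalization of the $z$-measures~\cite{KOV}.

The constant on the right of \eqref{sumrule} equals $\g(\nu)/\g(\frac12)$. Indeed, both are equal to $1$ when $\ell=0$, and both are multiplied by $\Gamma(1+\nu)^2/\pi$ when $\ell$ increases by one. Since $\ell(\ell+1)/2=\nu^2/2-1/8$, the proposition follows. \qed

\section{Low temperature asymptotics}\label{sect:4}

\subsection{Deformation of the contours}

We fix a regular point $(\xi_0,\tau_0)$. In this section, $(\xi,\tau)$ is a nearby regular point of the same type and $\xi/T\in\Z$. All estimates are uniform in $(\xi,\tau)$. Let $\vartheta(p)=T\theta(p)=p\xi-\tau\e(p)$ and
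\begin{equation}\label{y}
y_\sigma=2\pi(\xi/v-\sigma\tau)-i\sigma\pi,\qquad\text{so that}\qquad \cosh\frac{y_\sigma}2=i\sinh\big(\pi(\tau-\sigma\xi/v)\big).
\end{equation}
We first choose a curve $\mathcal C$, independent of $T$, which is a periodic Lipschitz graph over the real axis and passes through all the points $p_a$. We require that
\begin{equation}\label{curve}
0<\frac{\Im\vartheta}{\Re\e}\le1-c\qquad\text{on }\mathcal C\setminus\{p_a\}.
\end{equation}
In case (b) we take the real axis, on which this ratio equals $-\Im\tau$, and we let $\beta_\sigma=0$.

In case (a), the points $p_a$ are the real zeros of $\e\vartheta'$, and they are simple. We let $\mathcal C$ run above the real axis where $\e\vartheta'>0$ and below it where $\e\vartheta'<0$. Near $p_\sigma$, we take the arc $u\in e^{i\beta_\sigma}\R$, where $\beta_\sigma$ is small and has the sign of $\sigma\vartheta'(p_\sigma)$. Near $p_j$, we take the path of steepest descent of $e^{ie_j\vartheta}$. Condition \eqref{curve} holds on these arcs if they are short. It holds on the rest of $\mathcal C$ if the curve is close enough to the real axis, since $\Im\vartheta(p)=\vartheta'(\Re p)\Im p+O(|\Im p|^3)$. In both cases, $y_\sigma\in\Sigma_{\beta_\sigma}$.

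The new contours $\mathcal C_{\rm p}$ and $\mathcal C_{\rm h}$ are obtained by displacing $\mathcal C$ by $O(T)$, in such a way that the first lies above the second, at distance at least $cT$. Near $p_\sigma$, they are the lines $\mathcal L_{\rm p}$ and $\mathcal L_{\rm h}$ of section~\ref{sect:local}, with $\beta=\beta_\sigma$, in the coordinate $u$. Near $p_j$, we leave $\mathcal C_{\rm p}$ undisplaced if $e_j=1$, and $\mathcal C_{\rm h}$ if $e_j=-1$. We call this contour, and its weight $\sa$ or $\sh$, \textbf{active} at $p_j$.

Let $\Lambda=(\log T)^2$. The \textbf{cluster} at $p_\sigma$ is the part of both contours where $|u|\le\Lambda$. The cluster at $p_j$ is the part of the active contour where $|\varsigma|\le\Lambda$, the real coordinate $\varsigma$ being defined by
\begin{equation}\label{Morse}
ie_j\big(\theta(p)-\theta(p_j)\big)=-\varsigma^2/2,\qquad p-p_j\sim\kappa_j^{-1/2}\varsigma,\qquad \kappa_j=ie_jt\cos p_j .
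\end{equation}

\begin{lemma}\label{thm:truncation}
Formula \eqref{gas} holds on the new contours. Restricting it to $N\le\Lambda$, and to variables which lie in the clusters, changes $\mathcal Z$ by $O(T^\infty)$.
\end{lemma}

\proof
Near the real axis, the zeros and poles of $\varphi$ are the points $u\in\frac i2\Z$ on the two arcs $\Re\e=0$. The old and the new contours cross these arcs only between $u=0$ and $u=i/2$. Hence we can deform the old contours into the new ones, keeping $\mathcal C_{\rm p}$ above $\mathcal C_{\rm h}$, without changing any term of \eqref{gas}. In particular we still have $\mathcal Z=\det[1+VV^\top]$, with $V$ given by \eqref{V}.

On the new contours, $|1\pm\varphi|\le C\min(1,e^{\pm\Re\e/T})$, and $|\rho|$ is comparable to $T+|\e|$ by lemma~\ref{thm:WH}. Together with \eqref{curve}, this gives the following bounds. Near a Fermi point,
\[
|\sa|\le CTe^{-c|u|}\qquad\text{and}\qquad|\sh|\le CT^{-1}e^{-c|u|}.
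\]
Near a saddle point, the active weight is at most $Ce^{-\varsigma^2/2}$ and the other weight is $O(e^{-c/T})$. Everywhere else, both weights are $O(e^{-c/T})$.

We now estimate the squared Hilbert--Schmidt norm $\|V\|_2^2$. Since $|\s(p-q)|\ge cT$, the pairs $(p,q)$ with a variable outside the clusters contribute $O(T^\infty)$, and the pairs in the same Fermi cluster contribute $O(1)$. The pairs in different clusters contribute at most $C\|\sa\|_{L^1}\|\sh\|_{L^1}=O(T^{1/2})$. Thus $\|V\|_2\le C$. The Fredholm determinant is Lipschitz on bounded sets of trace class operators, so we may restrict $V$ to the clusters with an error $O(T^\infty)$. Finally, the $N$th term of the series is at most $\|V\|_2^{2N}/N!$, and the terms with $N>\Lambda$ add up to $O(T^\infty)$. \qed

\subsection{Proof of theorem~\ref{thm:main}}\label{sect:main}

Consider a configuration in the truncated series, and let $\ell_a$ be the number of particles minus the number of holes in the cluster at $p_a$. Then $\sum_a\ell_a=0$ and $e_j\ell_j\ge0$. Therefore
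\[
\nu_\sigma=\ell_\sigma+\tfrac12,\qquad\nu_j=\ell_j
\]
defines a charge. Let $\mathcal Z_\nu$ be the contribution of all configurations with charge $\nu$. By proposition~\ref{thm:exact} and lemma~\ref{thm:truncation},
\begin{equation}\label{split}
C_T(x,t)=\tfrac12Ee^{c_0x}\Big(\sum_\nu\mathcal Z_\nu+O(T^\infty)\Big).
\end{equation}

We express $\mathcal Z_\nu$ in the coordinates $u$ and $\varsigma$. It is then a finite sum of integrals over domains which do not depend on $(\xi,\tau)$. The saddle points and the changes of variables \eqref{Morse} depend holomorphically on $(\xi,\tau)$. Hence $\mathcal Z_\nu$ extends holomorphically to a neighborhood $\mathcal O\subset\C^2$ of $(\xi_0,\tau_0)$ which depends neither on $T$ nor on $\nu$. We take $\mathcal O$ so small that $y_\sigma$ stays in a compact subset of $\Sigma_{\beta_\sigma}$, and that the saddle points stay apart and in the region of lemma~\ref{thm:WH}(ii). The harmonic $\Ha_\nu$ extends to $\mathcal O$ without zeros, each modulus $|f|$ in \eqref{harmonic} being continued as $\pm f$. We use the same convention below, and we define
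\[
R^T_\nu=\frac{Ee^{c_0\xi/T}\mathcal Z_\nu}{2\Ha_\nu}.
\]

The following estimates are uniform on $\mathcal O$. In the cluster at $p_\sigma$, we have $1\pm\varphi=e^{\pm\sigma\pi u}/\cosh\pi u$. So, by formula \eqref{u} and lemma~\ref{thm:WH}(i), up to factors $1+O(T\Lambda^2)$,
\[
\sa=4\pi T\,e^{i\sigma kx}\,\alpha_{\rm p}(u)e^{iy_\sigma u},\qquad
\sh=\frac{e^{-i\sigma kx}}{4\pi T}\,\alpha_{\rm h}(u)e^{-iy_\sigma u},\qquad
\frac{dp}{du}=\frac{\s(p-p')}{u-u'}=\frac{2\pi T}v .
\]
In the cluster at $p_j$, by lemma~\ref{thm:WH}(ii) and up to factors $1+O(T^{1/2}\Lambda)$, the active weight equals
\[
2\,|2\e(p_j)|^{e_j}\,e^{ie_j\theta(p_j)}e^{-\varsigma^2/2},\qquad\text{and}\qquad\frac{dp}{d\varsigma}=\frac{\s(p-p')}{\varsigma-\varsigma'}=\kappa_j^{-1/2}.
\]
If $p$ and $p'$ lie in different clusters, at $p_a$ and $p_b$, then $\s(p-p')^2$ equals $\s(p_a-p_b)^2$ with the same relative errors.

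The integrand has $O(\Lambda^2)$ factors. When we make all these replacements, it is multiplied by $1+O(T^{1/2}\Lambda^4)$. If the saddle clusters are empty, it is multiplied by $1+O(T\Lambda^4)$. The new integrand is a product over the clusters, times the constant
\begin{equation}\label{cross}
\prod_{a<b}|\s(p_a-p_b)|^{2\ell_a\ell_b}.
\end{equation}
Counting the ways of distributing the variables among the clusters turns $1/N!^2$ into the product of the corresponding inverse factorials.

We fix $\nu$. By lemma~\ref{thm:absolute}, the relative errors can be taken out of the sums and integrals, and the truncations can then be removed. A Fermi cluster with $N$ particles and $N'$ holes carries $2\pi T/v$ to the power $N^2+N'^2-2NN'=\ell_\sigma^2$. Thus it contributes
\begin{equation}\label{Fermi}
\Big(\frac{2\pi T}v\Big)^{\ell_\sigma^2}(4\pi T)^{\ell_\sigma}e^{i\sigma\ell_\sigma kx}Z_{\ell_\sigma}(y_\sigma)
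=\Big(\frac{2\pi T}v\Big)^{\nu_\sigma^2-1/4}(2v)^{\ell_\sigma}e^{i\sigma\ell_\sigma kx}Z_{\ell_\sigma}(y_\sigma).
\end{equation}
Note that $Z_{\ell_\sigma}(y_\sigma)$ is bounded away from zero by proposition~\ref{thm:Z}. For the saddle clusters we use Mehta's integral,
\[
\frac1{m!}\int_{\R^m}\prod_{i<l}(\varsigma_i-\varsigma_l)^2\prod_ie^{-\varsigma_i^2/2}d\varsigma_i=(2\pi)^{m/2}G(1+m).
\]
It shows that the cluster at $p_j$ contributes
\begin{equation}\label{saddle}
\Big(\frac2\pi\Big)^{|\nu_j|/2}G(1+|\nu_j|)\,\kappa_j^{-\nu_j^2/2}\,|2\e(p_j)|^{\nu_j}\,e^{i\nu_j\theta(p_j)} .
\end{equation}
Finally, by lemma~\ref{thm:E} and formula \eqref{y},
\begin{equation}\label{prefactor}
Ee^{c_0x}=\g(\tfrac12)^2\Big(\frac{2\pi T}v\Big)^{1/2}(2v)^{1/2}e^{-(y_++y_-)/8}\big(1+O(T)\big).
\end{equation}

We multiply the expressions \eqref{cross}--\eqref{prefactor} and insert proposition~\ref{thm:Z}. The factors $\g(\frac12)$ and $e^{y_\sigma/8}$ cancel. Moreover,
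\[
2v=|\s(p_+-p_-)|\qquad\text{and}\qquad|2\e(p_j)|=|\s(p_j-p_+)\s(p_j-p_-)| ,
\]
so the powers of $2v$ and $|2\e(p_j)|$ change every $\ell_a$ into $\nu_a$ in formula \eqref{cross}. By \eqref{y}, the product is exactly $2\Ha_\nu$. The branches agree because $\Re\cosh(y/2)>0$ for $|\Im y|<\pi$. This proves \eqref{R}.

It remains to bound the charges of large dimension. In the truncated series, $|\ell_a|\le\Lambda$ for all $a$. We also have $\ell_a^2\le4\Delta(\nu)$ and $\Delta(\nu)\ge1/2$. We take moduli in the preceding computation, and use the first part of lemma~\ref{thm:absolute} together with $G(1+m)\le m^{m^2}$. This gives, uniformly in $\nu$ and for $(x,t)$ as in the theorem,
\[
|Ee^{c_0x}\mathcal Z_\nu|\le(T\Lambda^C)^{\Delta(\nu)} .
\]
The dimensions belong to $\frac12\Z$, and there are $O(\Delta^2)$ charges of dimension $\Delta$. Hence the charges with $\Delta(\nu)>D$ contribute $o(T^D)$ to \eqref{split}, which proves \eqref{expansion}. \qed

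\subsection{Proof of theorem~\ref{thm:Schulz}}\label{sect:Schulz}

Let $\mathsf m_T$ be the image of the measure $T^{-1/2}e^{-\omega/2T}\mathcal S_T$ under the map $(q,\omega)\mapsto(q,\omega)/T$. Since $C_T(x,\cdot)$ is entire, this measure is finite. For $\xi\in T\Z$ and $\tau\in\R$,
\[
\int e^{iq\xi-i\omega\tau}d\mathsf m_T=T^{-1/2}\,C_T\Big(\frac\xi T,\frac{\tau-i/2}T\Big).
\]
All points $(\xi,\tau-i/2)$ are regular. By theorem~\ref{thm:main} with $D=1/2$, the right-hand side equals $\Phi(\xi,\tau)+o(1)$ locally uniformly, where
\[
\Phi(\xi,\tau)=\sqrt\pi\,\g(\tfrac12)^2\prod_\sigma\big(2\cosh\pi(\tau-\sigma\xi/v)\big)^{-1/4}.
\]
For $\delta>0$, the average of $1-\cos q\xi$ over $\xi\in T\Z\cap[-\delta,\delta]$ is at least $1/2$ when $C/\delta\le|q|\le\pi/T$. Since $\Phi$ is continuous at the origin, the usual proof of L\'evy's theorem shows that the measures $\mathsf m_T$ are tight as $T\to0$. So they converge weakly to the measure with Fourier transform $\Phi$. To compute its density, we use the variables $\tau\mp\xi/v$, which produce a Jacobian $v/2$, and the beta integral
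\[
\int_\R e^{i\kappa s}(2\cosh\pi s)^{-1/4}ds=\frac{\big|\Gamma(\frac18+\frac{i\kappa}{2\pi})\big|^2}{2\pi\,\Gamma(\frac14)} .
\]
The theorem follows by integrating the function $e^{\omega/2}f(q,\omega)$ against $\mathsf m_T$. \qed

\appendix

\section{Asymptotics of the Wiener--Hopf factors}\label{A}

Let $\lambda=\log|\varphi|$ on the unit circle, with Fourier coefficients $\lambda_m$. It is concentrated within distance $O(T)$ of the Fermi points, and both $\|\lambda\|_{L^1}$ and $\|\lambda\|_{L^2}^2$ are $O(T)$. Since $-2\e z=(1-e^{ik}z)(1-e^{-ik}z)$, we have
\begin{equation}\label{cm}
c_0=\lambda_0,\qquad c_m=\lambda_m+\frac{\cos mk}m\quad(m\ge1).
\end{equation}

\begin{lemma}\label{thm:WH}
For any sufficiently small $\eta>0$, there exists $\eta'>0$ such that:
\begin{itemize}
\item[(i)] if $|p-p_\sigma|\le\eta$, then $\rho=4\pi T\,r(u)\big(1+O(T)\big)$;
\item[(ii)] if $|\Im p|\le\eta'$ and $p$ is at distance at least $\eta/2$ from the Fermi points, then
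$\rho=2\sgn(\Re\e)\,\e\,\big(1+O(T)\big)$.
\end{itemize}
\end{lemma}

\proof
Let $\lambda_+(z)=\sum_{m\ge1}\lambda_mz^m$. By formulae \eqref{WH} and \eqref{cm}, for $\Im p\le0$,
\begin{equation}\label{rho}
\rho=-\frac{\varphi}{e^{c_0}z\varphi_+^2}=2\e\varphi\,e^{-\lambda_0-2\lambda_+}.
\end{equation}
Using a smooth cutoff, we split $\lambda$ into a part supported within $\eta/4$ of the Fermi points, whose $L^1$ norm is $O(T)$, and a part which is exponentially small in $C^2$. As $\lambda_+$ is the Cauchy transform of $\lambda$, it follows that $\lambda_0+2\lambda_+=O(T)$ at distance at least $\eta/2$ from the Fermi points. This proves (ii) for $\Im p\le0$. On the real axis $|\rho|=2|\e|$, so $\rho(p)\overline{\rho(\bar p)}=4\e(p)^2$, and (ii) follows for $\Im p>0$.

Let $F=\rho/(4\pi Tr(u))$. By formula \eqref{r} and the first equality in \eqref{rho}, $F$ is holomorphic and has no zeros in the closed lower half of the disc $|p-p_\sigma|\le\eta$. On the real diameter, $|r(u)|=|u|$ and thus $|F|=1$. By reflection, $F$ is holomorphic in the whole disc and $F(p)\overline{F(\bar p)}=1$. On the lower half of the boundary circle, $|u|\ge c/T$ and $\Re(iu)\ge0$. There, the second equality in \eqref{rho} and Stirling's formula give
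\[
F=iu\,\frac{\Gamma(\frac12+iu)^2}{\Gamma(1+iu)^2}\big(1+O(T)\big)=1+O(T).
\]
The same estimate holds on the upper half by reflection, and (i) follows from the maximum principle. \qed

\begin{lemma}\label{thm:E}
As $T\to0$,
\[
c_0=-\frac{\pi T}{2v}+O(T^2)\qquad\text{and}\qquad E=\g(\tfrac12)^2\sqrt{4\pi T}\,\big(1+O(T)\big).
\]
\end{lemma}

\proof
Let $\delta=\pi T/2v$. We use the Fourier transform
\begin{equation}\label{FT}
\int_\R e^{isu}\log|\tanh\pi u|\,du=-\frac\pi s\tanh\frac s4 .
\end{equation}
Its value at $s=0$ and the change of variables \eqref{u} give $c_0=\lambda_0=-\delta+O(T^2)$.

Let $\tilde\lambda$ be the $2\pi$-periodization of $\sum_\sigma\log|\tanh(v(p-p_\sigma)/2T)|$. By formula \eqref{FT}, its Fourier coefficients are $\tilde\lambda_m=-m^{-1}\cos(mk)\tanh(\delta m)$. We have $\lambda'=(\e'/\e)\psi(\e/T)$ with $\psi(s)=s/\sinh s$. So the singularities of $\lambda$ and $\tilde\lambda$ cancel, and Taylor's formula gives
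\[
|\lambda'-\tilde\lambda'|\le Ce^{-cd/T},
\]
where $d$ is the distance to the Fermi points. Hence, by Parseval's formula,
\[
\sum_{m\ge1}m\,|\lambda_m^2-\tilde\lambda_m^2|\le C\|\lambda'-\tilde\lambda'\|_{L^2}\|\lambda+\tilde\lambda\|_{L^2}=O(T).
\]
By formulae \eqref{weights} and \eqref{cm}, we obtain
\[
\log E=\sum_{m\ge1}\Big(m\lambda_m^2-\frac{\cos^2mk}m\Big)=-\frac12\sum_{m\ge1}\frac{1+\cos2mk}m\,\sech^2(\delta m)+O(T).
\]
The sequence $\tanh^2(\delta m)/m$ has total variation $O(\delta)$. Thus a summation by parts gives
\[
\sum_{m\ge1}\frac{\cos2mk}m\sech^2(\delta m)=-\log(2v)+O(\delta).
\]
The Mellin transform of $\sech^2$ is $2^{2-s}(1-2^{2-s})\Gamma(s)\zeta(s-1)$. We multiply it by $\zeta(1+s)\delta^{-s}$ and move the inversion contour past the double pole at $s=0$. This yields
\[
\sum_{m\ge1}\frac{\sech^2(\delta m)}m=-\log(2\delta)-\frac43\log2-12\zeta'(-1)+O(\delta).
\]
Therefore $E=2^{2/3}e^{6\zeta'(-1)}\sqrt{2\pi T}\,(1+O(T))$. We conclude using the classical value $G(\frac12)G(\frac32)=2^{1/12}e^{3\zeta'(-1)}$. \qed

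\end{document}
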